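\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\title[The class group criterion for local indecomposability]{A short proof of the class group criterion for local indecomposability}
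\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coleman and Greenberg asked whether a $p$-ordinary cuspidal eigenform must have complex multiplication when its Galois representation splits at $p$. For forms congruent to a CM form, Castella and Wang-Erickson proved that it must, provided that an eigenspace of a class group vanishes.

We give an elementary proof of their theorem, in every $p$-adic weight. If the form is split at $p$ and does not have complex multiplication, then one matrix entry of its Galois representation defines a non-zero character of that eigenspace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $f$ be a $p$-ordinary cuspidal eigenform of weight at least $2$. Its $p$-adic Galois representation $\rho_f$ is reducible on a decomposition group $G_p$ at $p$, and it is a sum of two characters there if $f$ has complex multiplication (CM). Greenberg (see \cite[Question 1]{GV04}) and, in another formulation, Coleman \cite{Col} asked about the converse:
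\begin{equation}
\rho_f\vert_{G_p} \text{ is split} \quad\overset{?}{\Longrightarrow}\quad f \text{ has CM.} \tag{CG}
\end{equation}
This is known in weight $2$ by work culminating in \cite{Zhao}. Under mild hypotheses, Ghate--Vatsal \cite{GV04} showed that a Hida family contains at most finitely many counterexamples. Castella--Wang-Erickson \cite[Thm.~1.3.1]{CWE} proved that the congruence class of a CM form contains none, in any $p$-adic weight, when a certain piece $X(\psi^-)$ of an ideal class group is zero.

The purpose of this paper is to give a short proof of this last result, which is Theorem~\ref{thm:main} below. Apart from standard properties of modular Galois representations, the proof needs only basic commutative algebra and the Hilbert class field. We compare it with the earlier proofs in \S\ref{subsec:earlier}.

\subsection{Setup}
\label{subsec:setup}

We work in the setting of \cite[\S1.2]{CWE}. General notation is collected in \S\ref{subsec:notation}.

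\subsubsection{The congruence class}

Let $\F$ be a finite field of characteristic $p$, with Witt ring $W$. Let $\bar f \in \F\lb q\rb$ be the reduction of a $p$-ordinary cuspidal eigenform, let $\bar\rho : G_\Q \to \GL_2(\F)$ be its Galois representation, and let $N$ be the prime-to-$p$ Artin conductor of $\bar\rho$. The first assumption is:
\begin{enumerate}
\item[(0)] $p \geq 5$, and $\bar\rho \simeq \Ind_K^\Q \bar\psi$ for an imaginary quadratic field $K$ and a character $\bar\psi : G_K \to \F^\times$.
\end{enumerate}
Put $\bar\psi^- = \bar\psi/\bar\psi^c$, write $\psi$ and $\psi^-$ for the Teichm\"uller lifts of $\bar\psi$ and $\bar\psi^-$, and let $\frc$ be the prime-to-$p$ conductor of $\bar\psi$. The remaining assumptions are:
\begin{enumerate}
\item[(1)] $pO_K = \p\p^*$ splits, with $G_\p = G_p$, and $\bar\psi$ is unramified at $\p^*$ with $\bar\psi(\Frob_{\p^*}) = a_p(\bar f)$;
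\item[(2)] $\bar\psi^-\vert_{G_\p} \neq 1$, and $\p^2$ does not divide the conductor of $\psi$;
\item[(3)] the order of $\bar\psi^-$ is at least $3$;
\item[(4)] $\frc$ and $\frc^c$ are coprime.
\end{enumerate}
Since $\bar\psi \neq \bar\psi^c$, the representation $\bar\rho$ is absolutely irreducible.

\subsubsection{The eigenforms}

Regard $\det\bar\rho$ as a Dirichlet character modulo $Np$, and let $\chi : (\Z/N\Z)^\times \to W^\times$ be the Teichm\"uller lift of its prime-to-$p$ component. A \emph{$p$-ordinary $p$-adic eigenform $g$ of tame level $N$ congruent to $\bar f$} is a $\oQ_p$-valued eigensystem of Hida's ordinary cuspidal Hecke algebra of tame level $N$ that lifts the eigensystem of $\bar f$ and has tame nebentype $\chi$. This, including the condition on the nebentype, is the meaning of the term in \cite[\S2.1.1 and Def.~2.2.1]{CWE}. The $p$-adic weight of $g$ is arbitrary.

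Attached to $g$ is a representation $\rho_g : G_\Q \to \GL_2(E)$, with $E/W[1/p]$ finite. It is unramified outside $Np$, it has residual representation $\bar\rho$, and $\tr\rho_g(\Frob_\ell) = a_\ell(g)$ for primes $\ell \nmid Np$. We say that $g$ \emph{has CM by $K$} if $a_n(g)\bigl(\frac{K/\Q}{n}\bigr) = a_n(g)$ for all $n$ prime to $Np$.

\subsubsection{The class group}
\label{sssec:class}

Let $L = K(\psi^-)$ be the cyclic extension of $K$ cut out by $\bar\psi^-$, and let $X(\psi^-)$ be the $\bar\psi^-$-eigenspace of $\Cl(L) \otimes_\Z \F$. Let $k/\F$ be a finite extension. As $[L:K]$ is prime to $p$, we have $X(\psi^-) \neq 0$ exactly when there is a non-zero $\Gal(L/K)$-equivariant homomorphism $\Cl(L) \to k(\bar\psi^-)$. The Artin map identifies $\Cl(L)$ equivariantly with the Galois group of the Hilbert class field of the totally imaginary field $L$. Hence $X(\psi^-) \neq 0$ if and only if there is a non-zero homomorphism $\kappa : G_L \to k$ that vanishes on every inertia group and satisfies
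\begin{equation}
\label{eq:equiv}
\kappa(\sigma h\sigma^{-1}) = \bar\psi^-(\sigma)\,\kappa(h) \qquad (\sigma \in G_K,\ h \in G_L).
\end{equation}

\subsection{Results}

\begin{thm}[Castella--Wang-Erickson]
\label{thm:main}
Assume (0)--(4), and suppose that $X(\psi^-) = 0$. Let $g$ be a $p$-ordinary $p$-adic eigenform of tame level $N$ congruent to $\bar f$, of any $p$-adic weight. If $\rho_g\vert_{G_p}$ is split, then $g$ has CM by $K$.
\end{thm}

We deduce this from a statement about a single Galois representation. Let $A$ be a complete Noetherian local ring with maximal ideal $\m$ and finite residue field $k \supset \F$. A \emph{lift} of $\bar\rho$ to $A$ is a representation $\rho : G_\Q \to \GL_2(A)$ whose reduction modulo $\m$ is isomorphic to $\bar\rho \otimes_\F k$.

\begin{thm}
\label{thm:galois}
Assume (0)--(2), and suppose that $X(\psi^-) = 0$. Let $\rho$ be a lift of $\bar\rho$ to $A$ such that
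\begin{enumerate}[label=(\alph*)]
\item $\rho(G_p)$ is abelian, and
\item for every prime $\ell \neq p$, each element of $\rho(I_\ell)$ has finite order prime to $p$.
\end{enumerate}
Then $\rho \simeq \Ind_K^\Q \Psi$ for a character $\Psi : G_K \to A^\times$ lifting $\bar\psi$.
\end{thm}

Allowing a general ring $A$ does not lengthen the proof. It lets us recover, in Theorem~\ref{thm:ring}, the deformation-theoretic form of the criterion, in which the vanishing of $X(\psi^-)$ is also necessary.

\subsection{Method and earlier work}
\label{subsec:earlier}

The restriction of $\rho$ to $G_K$ is residually reducible. If $\rho$ is not induced, the construction of Ribet \cite[Prop.~2.1]{Rib} gives a non-split extension of $\bar\psi^c$ by $\bar\psi$, and hence a non-zero $\kappa$ satisfying \eqref{eq:equiv}. Conditions (a) and (b) force $\kappa$ to be unramified. We carry out the construction by hand, using an ideal of matrix entries as in Mazur--Wiles \cite{MW} and Bella\"iche--Chenevier \cite[\S1.5]{BC}.

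We know of three earlier proofs of Theorem~\ref{thm:main} or of close variants.

The proof in \cite{CWE} starts from Wiles's theorem $R^{\mathrm{ord}} \cong \bT$. It identifies the conormal module of the CM locus in the locally split deformation space with an anti-cyclotomic Iwasawa module, using Shapiro's lemma, Kummer theory, and global duality over an Iwasawa algebra. That identification has further applications, which we do not address.

Hida's appendix to \cite{CWE} assumes that $p$ divides the class number of neither $K$ nor $L$. It rests on a presentation of the Hecke algebra obtained by Taylor--Wiles patching. One of its steps, in the proof of \cite[Thm.~A.5.1]{CWE}, produces an unramified extension from an off-diagonal entry of the representation over the Hecke algebra. We use the same mechanism, but apply it to $\rho_g$ itself, so that the structure of the Hecke algebra plays no role.

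The simplest earlier proof that we know, and the closest to ours, is that of Deo--Wiese \cite[Thm.~1.8]{DW}. Their theorem is stated for classical newforms and allows certain non-minimal levels. The idea of arguing with Galois representations and class field theory alone, from commutativity at $p$, should be credited to them. They analyze the Frattini quotient of a pro-$p$ subgroup of the image of a deformation as a module over a dihedral group. From this they show that a universal deformation is dihedral if all first-order deformations are, and they verify that criterion for a suitable quotient of $G_\Q$. Our argument replaces these steps by one identity between matrix entries. It involves no universal deformation, no reduction to first order, no theory of pro-$p$ groups, and no Galois cohomology.

For Ribet's method applied to the analogous question for Siegel modular forms, see Deo--Palvannan \cite{DP}. For a case of (CG) with reducible $\bar\rho$, see Maksoud \cite{Mak}.

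\subsection{Notation and conventions}
\label{subsec:notation}

The absolute Galois group of a field $F$ is $G_F$, and all homomorphisms and cocycles on Galois groups are continuous. For each prime $\ell$ we fix a decomposition group $G_\ell \subset G_\Q$, with inertia subgroup $I_\ell$. We fix a complex conjugation $c \in G_\Q$, and put $\phi^c(\sigma) = \phi(c\sigma c)$ for any function $\phi$ on $G_K$.

By (1) and (2), we have $G_p \subset G_K$ and may fix $\tau \in G_p$ with $\bar\psi(\tau) \neq \bar\psi^c(\tau)$. Since $(\bar\psi^-)^c = (\bar\psi^-)^{-1}$,
\begin{equation}
\label{eq:tau}
\bar\psi^-(\gamma\tau\gamma^{-1}) = \bar\psi^-(\tau)^{\pm 1} \neq 1 \qquad \text{for all } \gamma \in G_\Q.
\end{equation}

\section{Ordinary modular forms and ramification away from $p$}
\label{sec:forms}

In this section, we check that $\rho_g$ satisfies condition (b) of Theorem~\ref{thm:galois}. This is the familiar fact that forms of minimal level are minimally ramified (compare \cite[Lem.~2.3.4]{CWE}); we include a proof.

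\subsection{Background}

We use two standard results.
\begin{enumerate}[leftmargin=3em]
\item[(H)] \emph{The form $g$ lies in a Hida family} (\cite[Thm.~3.1]{Hi86a}, \cite[Thms.~1.2 and 2.1]{Hi86b}). Thus there are a domain $\bI$, finite over $W\lb T\rb$, a function $t : G_\Q \to \bI$, and a $W$-algebra homomorphism $x_g : \bI \to \oQ_p$ with $x_g \circ t = \tr\rho_g$. There is also a set of \emph{classical points} $x : \bI \to \oQ_p$, whose kernels have zero intersection. For each of them $x \circ t = \tr\rho_{f_x}$, where $f_x$ is a newform of weight at least $2$, of level dividing $Np^r$ for some $r$, and with tame nebentype $\chi$.
\item[(LC)] \emph{Local-global compatibility} (Langlands, Carayol \cite{Car}; see \cite[Thm.~3.26(3)]{MFG}). Let $f$ be a newform of weight at least $2$ with nebentype $\chi_f$. If a prime $\ell \neq p$ divides the level of $f$ and the conductor of $\chi_f$ to the same power, then $\rho_f\vert_{I_\ell} \simeq \chi_f\vert_{I_\ell} \oplus 1$.
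\end{enumerate}

\subsection{The image of inertia}

\begin{lem}
\label{lem:inertia}
Assume (0)--(2) and (4), and put $m = \#\F^\times$. Then $\rho_g(\sigma)^m = 1$ for all primes $\ell \neq p$ and all $\sigma \in I_\ell$.
\end{lem}

\begin{proof}
We may assume that $\ell \mid N$. We claim that $\bar\rho\vert_{I_\ell}$ has the trivial character as a direct summand. If $\ell$ splits in $K$, then $\bar\rho\vert_{I_\ell} \simeq \bar\psi\vert_{I_\ell} \oplus \bar\psi^c\vert_{I_\ell}$, and one summand is trivial by (4). Otherwise, (4) shows that $\bar\psi$ is unramified at the prime over $\ell$. Then $\ell$ ramifies in $K$, and $\bar\rho\vert_{I_\ell}$ is the regular representation of the group $I_\ell/(I_\ell \cap G_K)$ of order $2$. This proves the claim, so $\bar\rho$ and $\det\bar\rho$ have the same conductor at $\ell$. In other words, $\ell$ divides $N$ and the conductor of $\chi$ to the same power.

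The level of a newform is divisible by the conductor of its nebentype. Hence (LC) applies to every $f_x$ and gives $\rho_{f_x}(\sigma)^m = 1$. For $\gamma \in G_\Q$, the element $t(\gamma\sigma^m) - t(\gamma)$ of $\bI$ therefore vanishes at all classical points, so it is zero. Applying $x_g$, we get
\[
\tr\bigl(\rho_g(\gamma)(\rho_g(\sigma)^m - 1)\bigr) = 0 \qquad \text{for all } \gamma \in G_\Q.
\]
The matrices $\rho_g(\gamma)$ span $M_2(E)$, because $\rho_g$ is absolutely irreducible. Thus $\rho_g(\sigma)^m = 1$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

In this section, we prove Theorem~\ref{thm:galois} and deduce Theorem~\ref{thm:main}.

\subsection{Construction of an unramified character}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
The eigenvalues $\bar\psi(\tau)$ and $\bar\psi^c(\tau)$ of $\bar\rho(\tau)$ are distinct. By Hensel's lemma, $A^2$ has a basis $e_1, e_2$ of eigenvectors of $\rho(\tau)$ whose eigenvalues lift them, in this order. The reductions of $e_1$ and $e_2$ span the two eigenlines of $\bar\rho(\tau)$, which are the lines on which $G_K$ acts by $\bar\psi$ and $\bar\psi^c$. So in this basis
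\[
\rho\vert_{G_K} = \begin{pmatrix} a & b \\ * & d \end{pmatrix}, \qquad a \equiv \bar\psi, \quad d \equiv \bar\psi^c \pmod{\m}, \qquad b(\tau) = 0.
\]

It suffices to show that $b = 0$. For then $G_K$ acts on $e_2$ by the character $d$, and on $\rho(c)e_2$ by $\Psi := d^c$. These characters are distinct modulo $\m$, so $\rho(c)e_2$ and $e_2$ form a basis of $A^2$. This basis exhibits $\rho$ as $\Ind_K^\Q\Psi$.

Suppose, then, that the ideal $B \subset A$ generated by $b(G_K)$ is non-zero. By Nakayama's lemma $B/\m B \neq 0$, so there is a non-zero $A$-linear map $\lambda : B \to k$. Applying $\lambda$ to the identity $b(\sigma\sigma') = a(\sigma)b(\sigma') + b(\sigma)d(\sigma')$ shows that
\[
r : G_K \longrightarrow \GL_2(k), \qquad r(\sigma) = \begin{pmatrix} \bar\psi(\sigma) & \lambda(b(\sigma)) \\ 0 & \bar\psi^c(\sigma) \end{pmatrix}
\]
is a homomorphism. By construction, \emph{$r$ factors through $\rho(G_K)$}. It is continuous, since $B \cap \m^n \subset \m B$ for large $n$ by the Artin--Rees lemma. On $G_L$ the two diagonal characters agree, so we may write
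\[
r(h) = \bar\psi(h)\begin{pmatrix} 1 & \kappa(h) \\ 0 & 1 \end{pmatrix} \qquad (h \in G_L).
\]
Here $\kappa : G_L \to k$ is a homomorphism, and conjugating by $r(\sigma)$ shows that it satisfies \eqref{eq:equiv}. We check three further properties.

\smallskip\noindent
\textbf{$\kappa$ is non-zero.} Choose $\sigma \in G_K$ with $\lambda(b(\sigma)) \neq 0$. Then $r(\sigma)$ is not diagonal, while $r(\tau)$ is diagonal with distinct entries, so they do not commute. The commutator $h = \sigma\tau\sigma^{-1}\tau^{-1}$ lies in $G_L$ and has $\bar\psi(h) = 1$ and $r(h) \neq 1$. Hence $\kappa(h) \neq 0$.

\smallskip\noindent
\textbf{$\kappa$ is unramified away from $p$.} Let $h \in G_L \cap \gamma I_\ell\gamma^{-1}$, with $\ell \neq p$ and $\gamma \in G_\Q$. By (b), the order of $\rho(h)$ is prime to $p$, and so is that of $r(h)$. Hence $\kappa(h) = 0$.

\smallskip\noindent
\textbf{$\kappa$ is unramified above $p$.} Let $h \in G_L \cap \gamma G_p\gamma^{-1}$, with $\gamma \in G_\Q$, and put $\tau' = \gamma\tau\gamma^{-1} \in G_K$. By (a), $\rho(\tau')$ commutes with $\rho(h)$, so $r(\tau')$ commutes with $r(h)$. Thus
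\[
\kappa(h) = \kappa(\tau' h\tau'^{-1}) = \bar\psi^-(\tau')\,\kappa(h),
\]
and $\kappa(h) = 0$ by \eqref{eq:tau}.

\smallskip
By \S\ref{sssec:class}, the existence of $\kappa$ contradicts $X(\psi^-) = 0$. Therefore $b = 0$.
\end{proof}

\subsection{Application to eigenforms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A choice of stable lattice makes $\rho_g$ a lift of $\bar\rho$ to the ring of integers of $E$. It satisfies (a) because $\rho_g\vert_{G_p}$ is split, and (b) by Lemma~\ref{lem:inertia}. By Theorem~\ref{thm:galois} it is induced from $G_K$, so its trace vanishes outside $G_K$. Hence $a_\ell(g) = 0$ for every prime $\ell \nmid Np$ that is inert in $K$. The Hecke recursion gives $a_{\ell^j}(g) = 0$ for such $\ell$ and all odd $j$. By multiplicativity of the $a_n(g)$, the form $g$ has CM by $K$.
\end{proof}

\begin{rem}
Assumption (3) was not used, and (4) entered only through Lemma~\ref{lem:inertia}.
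\end{rem}

\section{The $p$-locally split deformation ring}
\label{sec:ring}

In this section, which is not needed for Theorem~\ref{thm:main}, we show that Theorem~\ref{thm:galois} determines the locally split deformation ring and that its class group hypothesis is necessary.

\subsection{The criterion for deformations}

The following is the minimal version, used in \cite[\S2.4]{CWE}, of a deformation problem of Ghate--Vatsal \cite{GV11}.

\begin{defn}
For a complete Noetherian local $W$-algebra $A$ with residue field $\F$, let $D^\spl(A)$ be the set of isomorphism classes of lifts $\rho$ of $\bar\rho$ to $A$ such that
\begin{enumerate}[label=(\roman*)]
\item $\rho\vert_{G_p} \simeq \chi_1 \oplus \chi_2$, where $\chi_2$ is an unramified lift of $\bar\psi^c\vert_{G_p}$, and
\item reduction modulo $\m$ is injective on $\rho(I_\ell)$ for every prime $\ell \neq p$.
\end{enumerate}
\end{defn}

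By Schur's lemma, using strict equivalence classes would give the same functor. Let $\Gamma$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $\p$. Local $W$-algebra homomorphisms $W\lb\Gamma\rb \to A$ correspond to characters $\eta : \Gamma \to 1 + \m$. For such $\eta$, the lift $\Ind_K^\Q(\psi\eta)$ satisfies (i) because $\psi\eta$ is unramified at $\p^*$, and (ii) because $\eta$ is unramified outside $p$.

\begin{thm}
\label{thm:ring}
Assume (0)--(2). If $X(\psi^-) = 0$, then $\eta \mapsto \Ind_K^\Q(\psi\eta)$ is a bijection onto $D^\spl(A)$ for every $A$, so that $W\lb\Gamma\rb$ represents $D^\spl$. If $X(\psi^-) \neq 0$, then $D^\spl(\F[\epsilon]/(\epsilon^2))$ contains a lift that is not induced from $G_K$.
\end{thm}

\begin{rem}
Theta series identify the CM Hecke algebra $\bT^{\mathrm{CM}}$ with the deformation ring of the character $\bar\psi$ (see \cite[\S5]{Hi15}). Under this identification, Theorem~\ref{thm:ring} is the statement of \cite[Thm.~5.5.1]{CWE} that $R^\spl \to \bT^{\mathrm{CM}}$ is an isomorphism exactly when $X(\psi^-) = 0$.
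\end{rem}

\subsection{Proof of Theorem~\ref{thm:ring}}

\begin{proof}[Case $X(\psi^-) = 0$]
The map is injective, since $\psi\eta$ is the character of $G_K$ on the eigenline of $\tau$ whose eigenvalue lifts $\bar\psi(\tau)$. For surjectivity, let $\rho \in D^\spl(A)$. The order of $\bar\rho(G_\Q)$ is prime to $p$, so $\rho$ satisfies (a) and (b), and Theorem~\ref{thm:galois} gives $\rho \simeq \Ind_K^\Q\Psi$. The character $\eta = \Psi\psi^{-1}$ takes values in the pro-$p$ group $1 + \m$, so it is unramified outside $p$ by (b). It is unramified at $\p^*$ because $\Psi^c\vert_{G_p} = \chi_2$. Hence it factors through $\Gamma$.
\end{proof}

\begin{proof}[Case $X(\psi^-) \neq 0$]
Take $\kappa : G_L \to \F$ as in \S\ref{sssec:class}. We first note that $\kappa$ vanishes on every decomposition group above $p$. Indeed, if $h \in G_L \cap \gamma G_p\gamma^{-1}$ and $\tau' = \gamma\tau\gamma^{-1}$, then the commutator of $\tau'$ and $h$ lies in $G_L \cap \gamma I_p\gamma^{-1}$. So $(\bar\psi^-(\tau') - 1)\kappa(h) = 0$, and $\kappa(h) = 0$ by \eqref{eq:tau}.

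As $p \nmid [L:K]$, inflation-restriction extends $\kappa$ to a cocycle $\kappa : G_K \to \F(\bar\psi^-)$. The function $b = \kappa\bar\psi^c$ then satisfies $b(\sigma\sigma') = \bar\psi(\sigma)b(\sigma') + b(\sigma)\bar\psi^c(\sigma')$. Put
\[
\rho\vert_{G_K} = \begin{pmatrix} \bar\psi & \epsilon b \\ \epsilon b^c & \bar\psi^c \end{pmatrix}, \qquad \rho(c) = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}.
\]
The first formula is a homomorphism, and $\rho(c)\rho(\sigma)\rho(c) = \rho(c\sigma c)$ for $\sigma \in G_K$. We thus obtain a lift $\rho$ of $\bar\rho$ to $\F[\epsilon]/(\epsilon^2)$, defined on $G_\Q = G_K \rtimes \langle c\rangle$.

If $h \in \ker\bar\rho \subset G_L$ lies in $G_p$ or in some $I_\ell$, then $b(h) = b^c(h) = 0$, so $\rho(h) = 1$. This gives (ii). It also shows that $\rho\vert_{G_p}$ factors through $\bar\rho(G_p)$, an abelian group of exponent dividing $\#\F^\times$. Hence $\rho\vert_{G_p}$ is a sum of two $\F^\times$-valued characters, necessarily the restrictions of $\bar\psi$ and $\bar\psi^c$. This gives (i).

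Finally, for $h \in G_L$ with $\kappa(h) \neq 0$, we have
\[
b(\tau h) - b(h\tau) = \bigl(\bar\psi(\tau) - \bar\psi^c(\tau)\bigr)\,b(h) \neq 0.
\]
So $\rho(G_K)$ is not abelian, and $\rho$ is not induced from $G_K$.
\end{proof}

\end{document}
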